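# A short elementary proof of the distinct volume subsets theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conlon, Fox, Gasarch, Harris, Ulrich and Zbarsky proved that any $n$ points in $\mathbb R^d$ contain $\Omega_{a,d}(n^{1/((2a-1)d)})$ points whose non-degenerate simplices on $a$ vertices all have different volumes. Their proof combines a probabilistic anti-Ramsey lemma with an induction over complex projective varieties. We prove the same bound, with an explicit constant, using only a maximal subset, the base-times-height formula and a triangular matrix.

## 1. Introduction

For a non-empty finite set $A\subset\mathbb R^d$, let $\operatorname{vol}(A)$ be the $(|A|-1)$-dimensional volume of the simplex with vertex set $A$. It is zero exactly when $A$ is affinely dependent, and a single point has volume $1$. Let $h_{a,d}(n)$ be the largest $t$ such that every set of $n$ points in $\mathbb R^d$ has a $t$-element subset in which no two different $a$-element subsets have the same non-zero volume.

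### Known results

The main theorem of Conlon, Fox, Gasarch, Harris, Ulrich and Zbarsky [3, Theorem 1.2] states that for $2\le a\le d+1$ there is a constant $c_{a,d}>0$ with

$$h_{a,d}(n)\ \ge\ c_{a,d}\,n^{\frac1{(2a-1)d}}. \tag{1}$$

To my knowledge this is still the best exponent for general $a$ and $d$, and theirs is the only earlier proof. They remark that a sharper anti-Ramsey estimate gains a factor $(\log n)^{1/(2a-1)}$; for that estimate see also Martínez-Sandoval, Raggi and Roldán-Pensado [8].

Better exponents are known in the two extreme cases. For $d\ge2$, the paper [3] obtains $1/(3d-3)$, up to logarithmic factors, when $a=2$, and $1/(2d+2)$ when $a=d+1$. Clemen, Führer and Roche-Newton [2] proved $h_{2,2}(n)=\Omega(n^{1/3})$, removing a logarithm from a bound of Charalambides. Furukawa [5] gives recent upper bounds. These refinements are not reproved here.

### What is new

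This paper gives a simpler proof of (1), for all $a$ and $d$ and with no general position assumption.

Fix $a\ge2$. Call a finite set $S\subset\mathbb R^d$ **good** if, for every $k$ with $2\le k\le a$, no two different $k$-element subsets of $S$ have the same non-zero volume.

**Theorem 1.** *Let $a\ge2$ and $d\ge1$. Every set of $n\ge1$ points in $\mathbb R^d$ has a good subset of size at least*

$$\bigl(e(d+3)\bigr)^{-\frac1{2a-1}}\;n^{\frac1{(2a-1)d}}.$$

The condition for $k=a$ alone gives (1).

The proof in [3] has three ingredients:

1. a rainbow clique lemma for coloured hypergraphs, proved by counting equally coloured pairs of edges according to their intersection size, followed by random sampling and deletion;
2. a generalisation of the problem to irreducible varieties in complex projective space, to allow induction on dimension;
3. a Bézout-type theorem controlling the dimension, number and degrees of the components of a hypersurface section.

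The proof below uses none of these and cites no outside result. It is contained entirely in Section 2. Its main new step is Lemma 3, which replaces the algebraic geometry by linear algebra. Section 3, which is not needed for Theorem 1, shows that the same two lemmas give the version for points on a variety.

### Sources of ideas

Taking a maximal subset is a classical device. Erdős [4] used it for distinct circumradii, and it is combined with Bézout's theorem in [7] and [5]. The evaluation at a point of the base in Case 2 below comes from [3]. A requirement that volumes be distinct in all lower orders appears in the work of Gasarch and Ulrich [6] on infinite sets. The use of products of polynomials to form a triangular matrix follows the zero-pattern argument of Rónyai, Babai and Ganapathy [9].

## 2. The proof

A *quadratic* is a real polynomial on $\mathbb R^d$ of degree at most $2$. A **proper cover** of a set $Q\subset\mathbb R^d$ is a family of quadratics such that every point of $Q$ is a zero of some member, but no member vanishes on all of $Q$.

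### A maximal good subset gives a proper cover

**Lemma 2.** *Let $Q\subset\mathbb R^d$ be finite with $|Q|\ge2$, and let $S$ be an inclusion-maximal good subset of $Q$. Then $Q$ has a proper cover of size at most $|S|^{2a-1}$.*

*Proof.* Sets of at most two points are good, so $|S|\ge2$. For non-empty $A\subseteq S$, with affine hull $\operatorname{aff}A$, put

$$q_A(x)=\frac{\operatorname{vol}(A)^2}{|A|^2}\,\operatorname{dist}(x,\operatorname{aff}A)^2 .$$

This is a quadratic. If $\operatorname{vol}(A)>0$, its zero set is $\operatorname{aff}A$. The base-times-height formula says that $q_A(x)=\operatorname{vol}(A\cup\{x\})^2$ for $x\notin A$.

For each $p\in Q$ we choose a quadratic that vanishes at $p$ but not on all of $S$. If $p\notin S$, then by maximality $S\cup\{p\}$ has two different $k$-element subsets of the same positive volume, for some $2\le k\le a$. At least one of them contains $p$, since $S$ is good. So there are three cases.

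*Case 1: $p\in S$.* Choose $q_{\{p\}}(x)=\|x-p\|^2$, which vanishes only at $p$.

*Case 2: the two subsets are $A\cup\{p\}$ and $B$, with $A,B\subseteq S$.* Choose $q_A-\operatorname{vol}(B)^2$. It vanishes at $p$ and is negative on $A$.

*Case 3: the two subsets are $A\cup\{p\}$ and $B\cup\{p\}$, with $A,B\subseteq S$.* Here $A\ne B$, $|A|=|B|$ and $q_A(p)=q_B(p)>0$. In particular, $A$ and $B$ have positive volume. Choose $q_A-q_B$, which vanishes at $p$.

Suppose it vanished on all of $S$. Then $q_A$ would vanish on $B$ and $q_B$ on $A$, so $\operatorname{aff}A=\operatorname{aff}B$. As $A\neq B$, this forces $|A|=|B|\ge2$. Cancelling the common height in $q_A(p)=q_B(p)>0$ now gives $\operatorname{vol}(A)=\operatorname{vol}(B)>0$. This is impossible because $S$ is good.

The chosen quadratics therefore form a proper cover of $Q$. Put $A=B=\{p\}$ in Case 1. Then the pair $(A,B)$ determines both the case and the quadratic, and $1\le|A|\le a-1$ and $1\le|B|\le a$. A non-empty subset of $S$ of size at most $j$ is the set of entries of some $j$-tuple from $S$. Hence there are at most $|S|^{a-1}|S|^{a}$ such pairs. ∎

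### Small proper covers force a small set

For a non-empty finite set $Q\subset\mathbb R^d$, let $R_j(Q)$ be the vector space of functions $Q\to\mathbb R$ given by polynomials of degree at most $j$. Counting monomials gives

$$\dim R_j(Q)\le\binom{j+d}{d}. \tag{2}$$

Write $\rho(Q)=\dim R_2(Q)-1$. This is non-negative, and it does not increase on passing to a non-empty subset.

**Lemma 3.** *Let $P\subset\mathbb R^d$ be finite and non-empty, and let $K\ge1$ be an integer. Suppose that every $Q\subseteq P$ with $|Q|\ge2$ has a proper cover of size at most $K$. Then*

$$|P|\le\dim R_L(P),\qquad\text{where } L=2(K-1)\rho(P).$$

*Proof.* We first prove the following claim by induction on $|Q|$.

> For every non-empty $Q\subseteq P$, some polynomial of degree at most $2(K-1)\rho(Q)$ is non-zero at exactly one point of $Q$.

If $|Q|=1$, take the constant $1$. Otherwise, let $f_1,\dots,f_m$ be a smallest proper cover of $Q$, so that $m\le K$. Put

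$$g=f_1\cdots f_{m-1},\qquad Q'=\{x\in Q: g(x)\ne0\}.$$

The set $Q'$ is non-empty by the minimality of $m$. The quadratic $f_m$ vanishes on $Q'$ but not on all of $Q$. So $Q'\subsetneq Q$, and the surjective restriction map $R_2(Q)\to R_2(Q')$ has a non-zero kernel. Thus $\rho(Q')\le\rho(Q)-1$.

By induction, some polynomial $h$ of degree at most $2(K-1)(\rho(Q)-1)$ is non-zero at exactly one point of $Q'$. Then $gh$ is non-zero at exactly one point of $Q$. Since $\deg g\le2(K-1)$, the claim follows.

Now apply the claim to $P$, obtaining a polynomial $g_1$ and a point $p_1$. Apply it to $P\setminus\{p_1\}$, obtaining $g_2$ and $p_2$, and continue until $P$ is exhausted. Each $g_i$ has degree at most $L$, and

$$g_i(p_i)\ne0,\qquad g_i(p_j)=0\quad\text{for } j>i.$$

The matrix $(g_i(p_j))$ is triangular with non-zero diagonal, so the $g_i$ give $|P|$ linearly independent elements of $R_L(P)$. ∎

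### Proof of Theorem 1

Let $P\subset\mathbb R^d$ have $n$ points, and let $t\ge1$ be the largest size of a good subset of $P$. By Lemma 2, the hypothesis of Lemma 3 holds with $K=t^{2a-1}$.

By (2), $\rho(P)\le\binom{d+2}{2}-1=d(d+3)/2$. Hence $L\le(K-1)d(d+3)$, and so $L+d\le Kd(d+3)$. Lemma 3, (2) and the inequality $d!\ge(d/e)^d$ give

$$n\ \le\ \binom{L+d}{d}\ \le\ \frac{\bigl(Kd(d+3)\bigr)^d}{d!}\ \le\ \bigl(e(d+3)\,t^{2a-1}\bigr)^d .$$

Solving for $t$ proves the theorem. ∎

## 3. Complements

### Why no algebraic geometry is needed

Given Lemma 2, the obvious approach is to pass repeatedly to the zero set that contains the most points. Each step loses a factor $K$, and linear algebra bounds the number of steps only by $d(d+3)/2$. The role of irreducible varieties and Bézout's theorem in [3] is to make a descent of this kind stop after $d$ steps.

Lemma 3 keeps track of a degree instead of a number of points. Each step then only *adds* at most $2K$ to the degree, so the number of steps affects only the constant. The exponent $d$ enters once, in the count of monomials.

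The resulting bound $|P|=O_d(K^d)$ is the best order possible under the hypothesis of Lemma 3. Indeed, on any subset of the grid $\{1,\dots,K\}^d$ with at least two points, some coordinate $x_i$ is non-constant. The polynomials $x_i-1,\dots,x_i-K$ then form a proper cover.

### Points in general position

If no $a$ points of $P$ lie on a common $(a-2)$-flat, then every $a$-element subset has non-zero volume. So Theorem 1 also gives the bound (1) for the variant $h'_{a,d}(n)$ of [3, Section 5.1].

### Points on a variety

The induction in [3, Theorem 4.2] yields (1) more generally for points on a $d$-dimensional variety, with a constant independent of the ambient dimension. To recover this, we only have to replace the monomial count (2) by its standard analogue, due to Chardin [1]:

> If $V\subseteq\mathbb{CP}^N$ is an irreducible variety of dimension $d$ and degree $r$, then the space of forms of degree $j$, modulo those vanishing on $V$, has dimension at most $r\binom{j+d}{d}$.

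We identify $x\in\mathbb R^N$ with $[1:x]\in\mathbb{CP}^N$.

**Corollary 4.** *Let $V\subseteq\mathbb{CP}^N$ be an irreducible variety of dimension $d\ge1$ and degree $r$. Let $P\subseteq V\cap\mathbb R^N$ be finite and non-empty, and let $t$ be the largest size of a good subset of $P$. Then*

$$|P|\le r\,\bigl(r(d+1)(d+2)\bigr)^d\;t^{(2a-1)d}.$$

*Proof.* Take real polynomials of degree at most $j$ whose restrictions to $P$ are linearly independent over $\mathbb R$. These restrictions are also independent over $\mathbb C$. So the degree-$j$ homogenisations of the polynomials are independent modulo the forms vanishing on $V$. Hence $\dim R_j(P)\le r\binom{j+d}{d}$.

Apply Lemmas 2 and 3 in $\mathbb R^N$ with $K=t^{2a-1}$. Since $2\rho(P)\le r(d+1)(d+2)$, we have $L+1\le Kr(d+1)(d+2)$. The result follows from

$$|P|\le r\binom{L+d}{d}\le r(L+1)^d. \qquad ∎$$
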